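\documentclass[11pt,leqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{counterexample}[theorem]{Counterexample}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\step}[1]{\smallskip\noindent{\sc Step #1:}}

\begin{document}

\title[Sharp scaling in the viscous local limit]{The sharp scaling in the viscous local limit\\ for conservation laws with nonlocal fluxes}
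\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a continuity equation with viscosity $\nu$ whose velocity is a Lipschitz function of an average of the solution at scale $\ee$. Colombo, Crippa and Spinolo proved convergence to the local equation as $\ee\to0$ with $\nu$ fixed. For Sobolev data they also reached the entropy solution of the inviscid law, provided that $\ee$ is exponentially small in a power of $1/\nu$. We prove convergence under the sole condition $\ee/\nu\to0$, in every dimension and for all bounded summable data, with no sign, symmetry or monotonicity assumption. A counterexample shows that the condition is optimal. For a given $C^{1,\alpha}$ velocity and a given bound on the data, it is enough that $\ee/\nu$ stays below a positive constant. The main tool is a Harnack-type estimate, uniform in time, which replaces the missing maximum principle.

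\medskip\noindent
{\sc Keywords:} nonlocal conservation law, local limit, vanishing viscosity, Harnack inequality.

\smallskip\noindent
{\sc MSC (2020):} 35L65, 35B25, 35B45.
\end{abstract}
\maketitle

\section{Introduction and main results}

This paper deals with the viscous nonlocal conservation law
\begin{equation}\label{e:nl}
\partial_t u_{\ee\nu}+\dv\big[u_{\ee\nu}\,b(\eta_\ee*u_{\ee\nu})\big]=\nu\Delta u_{\ee\nu},\qquad u_{\ee\nu}(0,\cdot)=\bar u\in L^1\cap L^\infty(\R^d).
\end{equation}
Here $b:\R\to\R^d$ has Lipschitz constant $L$, $\eta_\ee(x)=\ee^{-d}\eta(x/\ee)$, and
\begin{equation}\label{e:eta}
\eta\ge0,\qquad\int_{\R^d}\eta\,dx=1,\qquad\int_{\R^d}e^{|x|}\eta\,dx\le3 .
\end{equation}
Every probability density supported in the unit ball satisfies \eqref{e:eta}. So does, after a dilation, every one with exponential decay. Set $f(u):=u\,b(u)$. Letting $\ee\to0$ in \eqref{e:nl} leads formally to
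\begin{equation}\label{e:visc}
\partial_tu_\nu+\dv f(u_\nu)=\nu\Delta u_\nu,\qquad u_\nu(0,\cdot)=\bar u,
\end{equation}
and as $\nu\to0$ the functions $u_\nu$ tend to the Kru\v zkov entropy solution \cite{Kr,Da} of
\begin{equation}\label{e:cl}
\partial_tu+\dv f(u)=0,\qquad u(0,\cdot)=\bar u .
\end{equation}

Amorim, R.~Colombo and Teixeira \cite{ACT} asked whether \eqref{e:nl} with $\nu=0$ approximates \eqref{e:cl}. M.~Colombo, Crippa and Spinolo \cite{CCS} showed that in general it does not, and that viscosity restores convergence. Their main positive result \cite[Theorem 1.1]{CCS}, which extends \cite{CP}, concerns smooth compactly supported kernels and a \emph{fixed} $\nu>0$. It states that $u_{\ee\nu}\to u_\nu$ in $L^\infty_\loc([0,\infty);L^p)$ for $2\le p<\infty$, $p>d$. If $\bar u\in W^{1,p}$, they can also let $\nu\to0$, under the coupling
\begin{equation}\label{e:old}
\ee\le\exp(-C\nu^{-\beta}),\qquad\beta=(p+d)/(p-d).
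\end{equation}
The joint limit is relevant to numerical schemes, whose viscosity is of the order of the mesh size \cite{CCGS}.

\begin{question}\label{q}
How small must $\ee$ be, in terms of $\nu$, for $u_{\ee\nu}$ to be close to $u_\nu$?
\end{question}

Besides \cite{CCS}, the closest work is by Coclite, De Nitti, Keimer and Pflug \cite{CDKP}. They justify the joint limit, under a balance condition between $\ee$ and $\nu$, for one-dimensional traffic models with an exponential kernel. For that kernel $\eta_\ee*u_{\ee\nu}$ solves a local diffusive-dispersive equation. The inviscid limit is known in one dimension when the kernels are one-sided and suitable monotonicity conditions hold; see \cite{BS,CCDKP,CCMS,CDH,KP}. Those conditions yield a maximum principle, which \eqref{e:nl} lacks in general. Geiss and Gess \cite{GG} treat a stochastic version with fixed viscosity. We know of no improvement of \eqref{e:old} for general velocities and kernels.

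Our main result answers Question~\ref{q}. It involves the quantities
\[
M:=\|\bar u\|_{L^\infty},\qquad\kappa:=\frac{\ee LM}{\nu}.
\]

\begin{theorem}\label{t:main}
There is $\kappa_0>0$, depending only on $d$, such that the following holds for every Lipschitz $b$, every $\eta$ satisfying \eqref{e:eta} and every $\bar u\in L^1\cap L^\infty$.
\begin{itemize}
\item[(i)] If $\kappa\le\kappa_0$, the solution of \eqref{e:nl} is global and, for every $t\ge0$,
\begin{equation}\label{e:bounds}
\|u_{\ee\nu}(t)\|_{L^\infty}\le3M,\qquad\|u_{\ee\nu}(t)-u_\nu(t)\|_{L^2}\le6\kappa\,e^{18L^2M^2t/\nu}\|\bar u\|_{L^2}.
\end{equation}
\item[(ii)] If $(\nu_n)$ is bounded and $\ee_n/\nu_n\to0$, then
\begin{equation}\label{e:conv}
u_{\ee_n\nu_n}-u_{\nu_n}\to0\quad\text{in }L^\infty_\loc([0,\infty);L^p),\quad\text{for every }1\le p<\infty .
\end{equation}
If also $\nu_n\to0$, then $u_{\ee_n\nu_n}$ converges in the same spaces to the entropy solution of \eqref{e:cl}.
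\end{itemize}
\end{theorem}

For constant $\nu_n$ this is \cite[Theorem 1.1]{CCS} with every finite $p$, and with a rate linear in $\ee$ for rough data. For $\nu_n\to0$ it replaces \eqref{e:old} by $\ee=o(\nu)$ and removes the Sobolev assumption.

The condition $\ee=o(\nu)$ cannot be relaxed. For every $r>0$, Counterexample~\ref{c:sharp} provides a smooth $b$, an even kernel and a datum for which even weak convergence fails whenever $\ee_n\ge r\nu_n$. Therefore:
\begin{quote}
\emph{A sequence $(\ee_n,\nu_n)\to(0,0)$ selects the entropy solution for all $d$, $b$, $\eta$ and $\bar u$ if and only if $\ee_n/\nu_n\to0$.}
\end{quote}
One may still ask what happens for a \emph{given} problem when $\ee/\nu$ is small but does not vanish.

\begin{theorem}\label{t:critical}
In the setting of Theorem~\ref{t:main}, let $b\in C^{1,\alpha}([-3M,3M])$ for some $\alpha\in(0,1]$. There is $r_0=r_0(d,b,M)>0$ such that the conclusions of Theorem~\ref{t:main}(ii) hold whenever $(\nu_n)$ is bounded, $\ee_n\to0$ and $\ee_n\le r_0\nu_n$.
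\end{theorem}

No convexity of $f$ is assumed. For even kernels, the regime $\ee\sim\nu$ formally corresponds to a balance of diffusion and dispersion, in which nonconvex fluxes can produce nonclassical shocks \cite{JMS}. Theorem~\ref{t:critical} excludes them below a fixed ratio.

We now describe the proofs. Once the $L^\infty$ bound in \eqref{e:bounds} is known, Theorem~\ref{t:main} follows from an energy argument of the kind used in \cite{Sch,KL,CDKP}. The difficulty is that this bound must hold over an unbounded number of microscopic time units $\ee^2/\nu$, so that no Gr\"onwall factor is affordable. We show that, for a suitable constant $k$, the function $v=k-u_{\ee\nu}$ satisfies $\ee|\nabla v|\le Cv$ at all times after an initial layer, and hence never vanishes. The constant $k$ is chosen so that $b$ is almost affine around $k$ at most scales. For Theorem~\ref{t:critical} we apply the same estimate to two positive functions whose difference is $u_{\ee\nu}-k$.

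\begin{remark}
We do not know whether Theorem~\ref{t:critical} holds for every Lipschitz $b$. Also, we give no rate in \eqref{e:conv} that is uniform in $\nu$.
\end{remark}

\subsection*{Paper outline}
Section~\ref{s:prel} collects preliminary results, and \S\ref{s:harnack} contains the Harnack-type estimate. Theorems~\ref{t:main} and~\ref{t:critical} are proved in \S\ref{s:main} and \S\ref{s:critical}. The counterexample is in \S\ref{s:ce}.

\subsection*{Notation}
Convolutions, $\nabla$ and $\dv$ act on the space variable. We write $G_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$. The space $X$ consists of the functions on $\R^d$ that are bounded and uniformly continuous together with their gradient. Unless otherwise stated, $C$ and the constants in $O(\cdot)$ depend only on $d$. We assume $M>0$. We also assume $b(0)=0$, which is achieved by making the same Galilean change of variables in \eqref{e:nl}, \eqref{e:visc} and \eqref{e:cl}.

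\section{Preliminary results}\label{s:prel}

\subsection{The heat kernel}
The following lemma fixes a constant used throughout the paper.

\begin{lemma}\label{l:heat}
There is $\Lambda=\Lambda(d)\ge4$ with the following property. If $s\ge1$ and the positive function $w$ satisfies $|\log w(x+y)-\log w(x)|\le6(|y|+s)$ for all $x,y$, then $|\nabla G_s*w|\le\frac\Lambda4\,G_s*w$.
\end{lemma}

\begin{proof}
Fix $x$ and normalize $w(x)=1$. Integrating over $|y|\le s$ gives $G_s*w(x)\ge C^{-1}e^{-12s}$. Since $|\nabla G_s(y)|=\frac{|y|}{2s}G_s(y)$,
\[
|\nabla G_s*w(x)|\le\frac K2\,G_s*w(x)+\int_{|y|>Ks}\frac{|y|}{2s}\,G_s(y)\,e^{6|y|+6s}\,dy .
\]
If $K=K(d)$ is large, the last integral is at most $e^{-12s}$ for every $s\ge1$.
\end{proof}

\subsection{The rescaled Cauchy problem}
The usual fixed point argument for the Duhamel formula gives a unique maximal solution of \eqref{e:nl} in $L^1\cap L^\infty$. It exists as long as it stays bounded, and its $L^1$ norm does not increase. By standard heat kernel estimates, it belongs locally in time to $C^0_tL^2_x\cap L^2_tH^1_x$, and it is continuous with values in $X$ for $t>0$. For $\eta\in C_c^\infty$ it is the global solution of \cite[Theorem 2.1]{CCS}.

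We set $\ell:=20\Lambda\ee$ and
\[
U(t,x):=\frac1M\,u_{\ee\nu}\Big(\frac{\ell^2t}{\nu},\ell x\Big),\qquad B(\xi):=\frac\ell\nu\,b(M\xi),\qquad\rho:=\eta_{1/(20\Lambda)} .
\]
Then $B$ is $20\Lambda\kappa$-Lipschitz, $B(0)=0$, and
\begin{gather}
\partial_tU+\dv\big[U\,B(\rho*U)\big]=\Delta U,\qquad|U(0,\cdot)|\le1,\label{e:U}\\
\rho\ge0,\qquad\int\rho\,dy=1,\qquad\int e^{20\Lambda|y|}\rho\,dy\le3 .\label{e:rho}
\end{gather}
By \eqref{e:rho} and Jensen's inequality,
\begin{equation}\label{e:compar}
v>0,\quad|\nabla v|\le\Lambda v\qquad\Longrightarrow\qquad v/3\le\rho*v\le3v,\quad|\nabla\rho*v|\le3\Lambda v ,
\end{equation}
where $\nabla\rho*v$ stands for $\rho*\nabla v$.

\begin{lemma}\label{l:layer}
If $\kappa$ is small, depending only on $d$, then $U$ exists on $[0,4]$, $|U|\le3/2$ there, and $|\nabla U(4,\cdot)|\le1/2$.
\end{lemma}

\begin{proof}
Consider the functions on $(0,4]\times\R^d$ with $|U|\le3/2$ and $\sqrt t\,|\nabla U|\le1$. They form a closed set for the supremum norm. For such functions the flux in \eqref{e:U} is bounded by $C\kappa$, and its divergence by $C\kappa t^{-1/2}$. Hence the Duhamel map $\mathcal T$ satisfies $|\mathcal TU|\le1+C\kappa$ and $\sqrt t\,|\nabla\mathcal TU|\le\pi^{-1/2}+C\kappa$. It is also $C\kappa$-Lipschitz for the supremum norm. For small $\kappa$ it has a fixed point in this set, which is the solution.
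\end{proof}

\subsection{Choice of a reference value}
The next lemma is a form of the classical square function estimate for Lipschitz functions; compare \cite{Do}.

\begin{lemma}\label{l:level}
Let $\tilde B:\R\to\R^d$ be $K$-Lipschitz, and constant on $(-\infty,-3]$ and on $[3,\infty)$. Set
\[
Q_k(\lambda):=e^{-\lambda}\big[\tilde B(k)-\tilde B(k-e^\lambda)\big],\qquad o_j(k):=\max_{j\le\lambda\le j+1}|Q_k(\lambda)-Q_k(j)| .
\]
Then there is $k\in[2,3]$ such that $\sum_{j\in\mathbb Z}o_j(k)^3\le CK^3$.
\end{lemma}

\begin{proof}
The function $Q_k$ is $2K$-Lipschitz. Thus $|Q_k-Q_k(j)|\ge o_j/2$ on a subinterval of $[j,j+1]$ of length $o_j/(4K)$, and
\[
o_j(k)^3\le16K\int_j^{j+1}|Q_k(\lambda)-Q_k(j)|^2\,d\lambda .
\]
As a function of $k$, $Q_k(\lambda)$ is obtained from $\tilde B'$ by the Fourier multiplier $\vartheta(e^\lambda\xi)$, where $\vartheta(\xi)=\int_0^1e^{-ir\xi}dr$. For $\lambda\in[j,j+1]$ we have
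\[
|\vartheta(e^\lambda\xi)-\vartheta(e^j\xi)|\le C\min\{e^j|\xi|,(e^j|\xi|)^{-1}\}.
\]
The squares of these bounds are summable in $j$, uniformly in $\xi$. By Plancherel's theorem, $\int_\R\sum_jo_j(k)^3\,dk\le CK\|\tilde B'\|_{L^2}^2\le CK^3$.
\end{proof}

\section{A Harnack-type estimate that is uniform in time}\label{s:harnack}

\begin{proposition}\label{p:harnack}
There is $\delta=\delta(d)>0$ with the following property. Let $\rho$ satisfy \eqref{e:rho}. Let $v\in C^0([0,T];X)$, with $\inf v>0$, be a distributional solution of
\[
\partial_tv+\dv F+D=\Delta v ,
\]
and set $\phi:=\log v$. Assume that there are a continuous function $c:\R\to\R^d$ and numbers $\omega_j\ge0$ with $\sum_{j\in\mathbb Z}\omega_j^3\le1$ such that:
\begin{itemize}
\item[(H1)] $|\nabla\phi|\le\Lambda$ on $[0,T]\times\R^d$, and $|\nabla\phi(0,\cdot)|\le1$;
\item[(H2)] $|c|\le\delta$ and $|F|+|\dv F|+|D|\le\delta v$;
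\item[(H3)] $|c(\lambda)-c(j)|\le\omega_j$ for $\lambda\in[j,j+1]$, and $|F-c(\phi)\,\rho*v|+|D|\le\omega_jv$ wherever $\phi\in[j,j+1]$.
\end{itemize}
Then $|\nabla\phi|\le\Lambda/2$ and $v(t,\cdot)\ge e^{-\delta t}\inf v(0,\cdot)$ on $[0,T]$.
\end{proposition}

By a Galilean change of variables, the same holds if the flux is $av+F$ with a constant $a\in\R^d$.

For the heat equation, bounds on $\nabla\log v$ come from the maximum principle; see for instance \cite{Ha}. The idea here is different. At large scales, $\phi$ approximately solves a Hamilton--Jacobi equation whose Hamiltonian depends only on $\phi$ and $\nabla\phi$. For such an equation the vector $q=-\nabla\phi/\partial_t\phi$ is constant along characteristics, so a steep gradient can be traced back to the initial time. The errors need care, because even bounded perturbations can accelerate minimizers without limit \cite{KKS}. We use (H3) to show that the error over a time $s$ is $O(s^{15/16})$. The variations of $q$ are then summable over dyadic scales, as in the large-scale Lipschitz estimates of homogenization theory \cite{AL,AS}.

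In this section the hypotheses of Proposition~\ref{p:harnack} are in force. We write $z=(t,x)$ and $P:=10\Lambda$. Three parameters are chosen, in this order and depending only on $d$: a small $\gamma>0$, a large $s_0$, and a small $\delta\le\gamma$. The constants $C$ do not depend on them.

\subsection{Comparison with the heat equation}
By (H2) we have $|\partial_tv-\Delta v|\le\delta v$. Hence
\begin{equation}\label{e:heat}
e^{-\delta s}\,G_s*v(t-s)\le v(t)\le e^{\delta s}\,G_s*v(t-s),\qquad0<s\le t .
\end{equation}
This proves the lower bound on $v$ in the proposition. Together with (H1) and Jensen's inequality, it also gives
\begin{equation}\label{e:rough}
v(t-s,x-y)\le Ce^{s+\Lambda|y|}\,v(t,x),\qquad|\phi(z)-\phi(z')|\le C(1+|z-z'|).
\end{equation}
If $s\ge2$ and $\psi$ is $C$-Lipschitz on the ball $\{|y|\le Ps\}$, then
\begin{equation}\label{e:laplace}
\log\int_{|y|\le Ps}e^{\psi}\,dy=\max_{|y|\le Ps}\psi+O(\log s).
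\end{equation}
We apply this to \eqref{e:heat}, noting that the region $|y|>Ps$ contributes at most $Cv(t-s,x)$ to the convolution. We get
\begin{equation}\label{e:HL0}
\Big|\phi(z)-\max_{V\in\R^d}\big[\phi(z-s(1,V))-s|V|^2/4\big]\Big|\le\delta s+C\log s,\qquad2\le s\le t .
\end{equation}
By (H1) the maximum is attained where $|V|\le2\Lambda$. With our choice of parameters, \eqref{e:HL0} implies
\begin{equation}\label{e:upper}
\phi(z-s(1,V))-\phi(z)\le s\big(|V|^2/4+\gamma\big)\qquad\text{for all }V\in\R^d,\ s_0\le s\le t .
\end{equation}

\subsection{The equation with constant coefficients}
For a constant vector $c$ with $|c|\le\delta$, let $S_s$ be the fundamental solution of $\partial_sS+\dv[c\,\rho*S]=\Delta S$. Set
\[
H_c(p):=p\cdot p+(c\cdot p)\int e^{p\cdot y}\rho(y)\,dy,\qquad\cL_c(V):=\max_{p\in\R^d,\,|p|\le P}\big[p\cdot V-H_c(p)\big].
\]
On the real ball $|p|\le P$ we have $H_c=|p|^2+O(\delta)$ in $C^2$, so $H_c$ is convex there. If $|V|\le P$, the maximizer is interior and solves $\nabla H_c(p)=V$, and $\cL_c(V)=|V|^2/4+O(\delta)$. The kernel $S_s$ may change sign, but it is positive in a wide cone.

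\begin{lemma}\label{l:kernel}
For $s\ge1$ and $|y|\le Ps$,
\begin{equation}\label{e:cone}
C^{-1}\le s^{d/2}e^{s\cL_c(y/s)}S_s(y)\le C,\qquad|\nabla S_s(y)|\le CS_s(y).
\end{equation}
Moreover,
\begin{align}
\int_{|y|>Ps}\big(|S_s|+|\nabla S_s|\big)e^{s+\Lambda|y|}\,dy&\le Ce^{-s}&&\text{for }s\ge1,\label{e:tail}\\
\int_{\R^d}\big(|S_s|+|\nabla S_s|\big)e^{\Lambda|y|}\,dy&\le Cs^{-1/2}&&\text{for }s\le1.\label{e:short}
\end{align}
\end{lemma}

\begin{proof}
We use the saddle point method. By Fourier inversion and a shift of contour,
\[
S_s(y)=(2\pi)^{-d}\int_{\R^d}e^{sH_c(p+i\xi)-(p+i\xi)\cdot y}\,d\xi\qquad\text{for every }|p|\le P .
\]
For all $\xi\in\R^d$ we have
\[
H_c(p+i\xi)=H_c(p)+i\xi\cdot\nabla H_c(p)-|\xi|^2+O(\delta|\xi|^2).
\]
For $|\xi|\le1$ this is Taylor's formula. For $|\xi|\ge1$ it holds because the nonlocal part of $H_c(p+i\xi)$ is $O(\delta|\xi|)$. Consequently
\begin{equation}\label{e:pointwise}
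|S_s(y)|+|\nabla S_s(y)|\le Cs^{-d/2}e^{sH_c(p)-p\cdot y},\qquad s\ge1,\ |p|\le P .
\end{equation}
If $|y|\le Ps$, we choose $p$ with $\nabla H_c(p)=y/s$. The integral in $\xi$ then equals $s^{-d/2}e^{-s\cL_c(y/s)}(\pi^{d/2}+O(\delta))$, and \eqref{e:cone} follows. If $|y|>Ps$, we take $p=5\Lambda y/|y|$ in \eqref{e:pointwise}. The integrand in \eqref{e:tail} is then at most $Ce^{(25\Lambda^2+2)s-4\Lambda|y|}\le Ce^{-s-|y|}$.

Finally, the norm of $L^1(e^{\Lambda|y|}dy)$ is submultiplicative under convolution. Iterating in this norm the identity $S_s=G_s-\int_0^sc\cdot\nabla G_{s-r}*\rho*S_r\,dr$, and the corresponding one for $\nabla S_s$, gives \eqref{e:short}.
\end{proof}

\subsection{Flat levels}
Let $\tau$ be large. We call $\lambda\in\R$ \emph{flat} (at scale $\tau$) if $\omega_j\le\tau^{-4}$ whenever $|j-\lambda|\le2\tau^2$. By (H3),
\begin{equation}\label{e:flat}
|c(\lambda')-c(\lambda)|\le C\tau^{-2}\qquad\text{if $\lambda$ is flat and }|\lambda'-\lambda|\le\tau^2 .
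\end{equation}
Let $\cR$ be the union of the intervals $[j-3\tau^2,j+3\tau^2]$ over all $j$ with $\omega_j>\tau^{-4}$. There are at most $\tau^{12}$ such $j$. Therefore
\begin{equation}\label{e:bad}
|\cR|\le6\tau^{14},\qquad\text{and}\qquad[\lambda-\tau^2,\lambda+\tau^2]\subset\cR\quad\text{if $\lambda$ is not flat}.
\end{equation}
Near a flat level, the error $\delta s$ in \eqref{e:HL0} can be removed.

\begin{lemma}\label{l:HL}
Let $\tau$ be large, depending only on $d$. If $t\ge\tau$, $\lambda$ is flat and $|\phi(z)-\lambda|\le\tau^2/2$, then
\[
\phi(z)=\max_{|V|\le P}\big[\phi(z-\tau(1,V))-\tau\cL_{c(\lambda)}(V)\big]+O(\log\tau).
\]
\end{lemma}

\begin{proof}
Let $S$ be the kernel associated with $c(\lambda)$, and set $\tilde F:=F-c(\lambda)\,\rho*v$. By (H2) and \eqref{e:compar}, $|\tilde F|+|D|\le C\delta v$ everywhere. On the cone $\{(t-s,x-y):0\le s\le\tau,\ |y|\le Ps\}$ we have $|\phi-\lambda|\le\tau^2$, by \eqref{e:rough}. There (H3) and \eqref{e:flat} give $|\tilde F|+|D|\le C\tau^{-2}v$. The Duhamel formula reads
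\[
v(t)=S_s*v(t-s)-\int_0^s\big[\nabla S_r*\tilde F(t-r)+S_r*D(t-r)\big]\,dr .
\]
For $1\le s\le\tau$ consider the positive quantity
\[
I(s):=\frac1{v(z)}\int_{|y|\le Ps}S_s(y)\,v(t-s,x-y)\,dy .
\]
We evaluate the Duhamel formula at $x$. For $r\le1$ we use \eqref{e:short} and \eqref{e:rough}. For $r\ge1$ we use \eqref{e:cone} inside the cone, and \eqref{e:tail} with \eqref{e:rough} outside. This gives
\[
|I(s)-1|\le Ce^{-s}+C\delta+C\tau^{-2}\int_1^sI(r)\,dr .
\]
Hence $I\le C$ on $[1,\tau]$, and then $|I(\tau)-1|\le1/2$. We conclude by \eqref{e:cone} and \eqref{e:laplace}.
\end{proof}

\subsection{An approximate variational principle}
Let $\cA:=\{q\in\R^d:1/(3\Lambda)\le|q|\le1\}$, and consider the equation
\begin{equation}\label{e:g}
g\,H_c(q/g)=1
\end{equation}
for the scalar $g$. For $c=0$ it has the nondegenerate solution $g=|q|^2$. The implicit function theorem gives a smooth solution $g(c,q)$ for $|c|\le\delta$ and $q$ in a neighbourhood of $\cA$. By \eqref{e:rho}, the bounds on its derivatives do not depend on $\rho$. We extend it to all $q\in\R^d$ by cutting off $g-|q|^2$ outside a smaller neighbourhood of $\cA$, and we set $g_\lambda:=g(c(\lambda),\cdot)$. Then
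\begin{equation}\label{e:gest}
\big\|g_\lambda-|q|^2\big\|_{C^2(\R^d)}\le C\delta,\qquad\|g_\lambda-g_{\lambda'}\|_{C^1(\R^d)}\le C|c(\lambda)-c(\lambda')| .
\end{equation}
For $q\in\cA$ define
\[
p:=q/g_\lambda(q),\qquad Y_\lambda(q):=\nabla H_{c(\lambda)}(p),\qquad\theta_\lambda(q):=q\cdot\nabla g_\lambda(q)-g_\lambda(q).
\]
We have $|p|\le4\Lambda$ and $|Y_\lambda(q)|\le P$, and both $g_\lambda(q)$ and $\theta_\lambda(q)$ lie in $[C^{-1},2]$. Moreover,
\begin{gather}
g_\lambda(q)\,\cL_{c(\lambda)}(V)\ge q\cdot V-1\qquad\text{for every }V,\label{e:fenchel}\\
\cL_{c(\lambda)}(Y_\lambda(q))\,\big(\theta_\lambda(q),\nabla g_\lambda(q)\big)=\big(1,Y_\lambda(q)\big).\label{e:ident}
\end{gather}
Indeed, dropping the indices, \eqref{e:fenchel} is the inequality $\cL(V)\ge p\cdot V-H(p)$ multiplied by $g$. Differentiating \eqref{e:g} gives $Y=(p\cdot Y-H(p))\nabla g=\cL(Y)\nabla g$. It follows that $\cL(Y)\theta=g\,(p\cdot Y-\cL(Y))=gH(p)=1$.

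For $z=(t,x)$, $z'=(t',x')$ and $q\in\R^d$ we define
\[
\cE(z,z';q):=\int_{\phi(z)}^{\phi(z')}g_\lambda(q)\,d\lambda-q\cdot(x-x')+(t-t').
\]
This quantity is additive: $\cE(z,z';q)+\cE(z',z'';q)=\cE(z,z'';q)$. The next two lemmas bound it from below and from above. In both proofs we divide a time $s\ge s_0$ into $N:=\lfloor s^{14/15}\rfloor$ steps of length $\tau:=s/N$, and flatness refers to this $\tau$. Note that $\tau$ is large if $s_0$ is, and that by \eqref{e:bad}
\begin{equation}\label{e:err}
N\log\tau+|\cR|\le Cs^{15/16}.
\end{equation}

\begin{lemma}\label{l:back}
For every $z=(t,x)$ and $s_0\le s\le t$ there is $V\in\R^d$ such that $z':=z-s(1,V)$ satisfies
\[
\phi(z')-\phi(z)\ge s\big(|V|^2/4-\gamma\big),\qquad\cE(z,z';q)\ge-Cs^{15/16}\quad\text{for every }q\in\cA .
\]
\end{lemma}

\begin{proof}
Starting from $z$, we make $N$ steps backward in time. Given the current point $\zeta$, set $\lambda:=\phi(\zeta)$. If $\lambda$ is flat, let $Y$ be a maximizer in Lemma~\ref{l:HL} at $\zeta$. Otherwise, let $Y$ be a maximizer in \eqref{e:HL0} at $\zeta$, with $\tau$ in place of $s$. The next point is $\zeta':=\zeta-\tau(1,Y)$. In both cases $|Y|\le P$, and $h:=\phi(\zeta')-\phi(\zeta)$ satisfies
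\begin{equation}\label{e:h}
\tau\big(|Y|^2/4-\gamma\big)\le h\le C\tau .
\end{equation}
We claim that, for every $q\in\cA$,
\begin{equation}\label{e:onestep}
\cE(\zeta,\zeta';q)+\int_{\phi(\zeta)}^{\phi(\zeta')}\mathbf 1_{\cR}\ge-C\log\tau .
\end{equation}
There are three cases.
\begin{itemize}
\item Let $h\le0$. Then \eqref{e:h} gives $|h|\le\gamma\tau$ and $|Y|\le2\sqrt\gamma$. The left side of \eqref{e:onestep} is at least $\tau(1-2\sqrt\gamma-3\gamma)\ge0$.
\item Let $h>0$ and let $\lambda$ be flat. Then $h\ge\tau\cL_{c(\lambda)}(Y)-C\log\tau$. By \eqref{e:flat} and \eqref{e:gest}, the integral in $\cE$ equals $h\,g_\lambda(q)+O(1)$. The claim follows from \eqref{e:fenchel}.
\item Let $h>0$ and let $\lambda$ not be flat. Then $[\lambda,\lambda+h]\subset\cR$. Since $g+1\ge\frac32|q|^2$ and $q\cdot Y\le\frac38|q|^2|Y|^2+\frac23$, by \eqref{e:h} the left side of \eqref{e:onestep} is at least $\tau(\frac13-\frac32\gamma)\ge0$.
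\end{itemize}
Let $z'$ be the last point, so that $V$ is the average of the vectors $Y$. Summing \eqref{e:h} and using the convexity of $|\cdot|^2$ gives the first assertion. When we sum \eqref{e:onestep}, the integrals of $\mathbf 1_\cR$ telescope to at most $|\cR|$. The second assertion follows from \eqref{e:err}.
\end{proof}

\begin{lemma}\label{l:forward}
Let $s_0\le s\le t$, $3\le|V|\le5\Lambda$ and $z':=z-s(1,V)$. Then there is $q\in\cA$ such that $\cE(z,z';q)\le Cs^{15/16}$.
\end{lemma}

\begin{proof}
{\sc Step 1:} we choose $q$. Set $\lambda_0:=\phi(z')$. For $h>0$, the function
\[
q\mapsto\int_{\lambda_0-h}^{\lambda_0}g_\lambda(q)\,d\lambda-s\,q\cdot V+s
\]
is uniformly convex on $\R^d$. By \eqref{e:gest} its minimum is $s-s^2|V|^2/(4h)+O(\delta h)$. By continuity, the minimum vanishes for some $h=s(|V|^2/4+O(\delta))$. The corresponding minimizer is $q=2V/|V|^2+O(\delta)$, which lies in $\cA$. Set $\lambda_*:=\lambda_0-h$. Since the function and its gradient vanish at $q$,
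\begin{equation}\label{e:target}
\int_{\lambda_*}^{\lambda_0}\big(\theta_\lambda(q),\nabla g_\lambda(q)\big)\,d\lambda=z-z',\qquad\cE(z,z';q)=\int_{\phi(z)}^{\lambda_*}g_\lambda(q)\,d\lambda .
\end{equation}
As $0<g_\lambda(q)\le2$, it remains to prove that $\phi(z)\ge\lambda_*-Cs^{15/16}$.

\step{2} we construct a path forward in time. Set $\zeta_0:=z'$ and, for $0\le i<N$,
\[
Y_i:=Y_{\lambda_i}(q),\qquad\zeta_{i+1}:=\zeta_i+\tau(1,Y_i),\qquad\lambda_{i+1}:=\lambda_i-\tau\cL_{c(\lambda_i)}(Y_i)-e_i .
\]
Here $e_i:=C_1\log\tau$ if $\lambda_i$ is flat, and $e_i:=C_1\tau$ otherwise. The constant $C_1=C_1(d)\ge1$ exceeds the one in Lemma~\ref{l:HL}, and is so large that $|\phi(\zeta_{i+1})-\phi(\zeta_i)|\le C_1\tau$ by \eqref{e:rough}. By \eqref{e:ident} we have $0<\cL_{c(\lambda_i)}(Y_i)\le C$.

We show by induction that $\phi(\zeta_i)\ge\lambda_i$. The inductive step is immediate if $\lambda_i$ is not flat, or if $\phi(\zeta_i)\ge\lambda_i+C_1\tau$. In the remaining case $|\phi(\zeta_{i+1})-\lambda_i|\le2C_1\tau\le\tau^2/2$, and the step follows from Lemma~\ref{l:HL} at $\zeta_{i+1}$ with the flat level $\lambda_i$.

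\step{3} we locate the end of the path. The intervals $[\lambda_{i+1},\lambda_i]$ do not overlap, and their lengths lie between $e_i$ and $C\tau$. They are contained in $\cR$ when $\lambda_i$ is not flat. Hence $\sum_ie_i\le Cs^{15/16}$, by \eqref{e:err}. Next,
\[
\int_{\lambda_{i+1}}^{\lambda_i}\big(\theta_\lambda(q),\nabla g_\lambda(q)\big)\,d\lambda=\zeta_{i+1}-\zeta_i+O(e_i).
\]
This is trivial if $e_i=C_1\tau$. Otherwise it follows from \eqref{e:ident}, \eqref{e:flat} and \eqref{e:gest}. We sum over $i$ and subtract the first identity in \eqref{e:target}:
\[
\int_{\lambda_N}^{\lambda_*}\big(\theta_\lambda(q),\nabla g_\lambda(q)\big)\,d\lambda=\zeta_N-z+O(s^{15/16}).
\]
The time component of $\zeta_N-z$ is zero and $\theta_\lambda(q)\ge C^{-1}$. Thus $|\lambda_N-\lambda_*|\le Cs^{15/16}$, and then $|\zeta_N-z|\le Cs^{15/16}$. By (H1) and Step 2, $\phi(z)\ge\lambda_N-\Lambda|\zeta_N-z|\ge\lambda_*-Cs^{15/16}$.
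\end{proof}

\subsection{Conclusion of the proof of Proposition~\ref{p:harnack}}\

\step{1} we construct a dyadic chain. Fix $z_0=(t,x)$ with $t\ge s_0$. We can write $t=\sum_{j=0}^J\sigma_j$, where $\sigma_j=2^j\sigma_0$ and $s_0\le\sigma_0\le3s_0$. Repeated use of Lemma~\ref{l:back} gives points $z_{j+1}=z_j-\sigma_j(1,V_j)$, the last of which lies at time $0$. By that lemma and \eqref{e:upper}, the increments $h_j:=\phi(z_{j+1})-\phi(z_j)$ satisfy
\begin{equation}\label{e:hj}
\big|h_j-\sigma_j|V_j|^2/4\big|\le\gamma\sigma_j .
\end{equation}
By (H1) and \eqref{e:upper} with $V=0$, we have $h_j\le\sigma_j(\Lambda|V_j|+\gamma)$. For $j=J$ the same holds with $1$ in place of $\Lambda$. Therefore
\[
|V_j|\le5\Lambda\quad\text{for all }j,\qquad|V_J|\le5 .
\]
Next, $z_{j+2}=z_j-3\sigma_j(1,\bar V_j)$ with $\bar V_j:=(V_j+2V_{j+1})/3$. Comparing \eqref{e:upper} for this pair of points with \eqref{e:hj}, we find
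\[
\tfrac16|V_j-V_{j+1}|^2=\tfrac14\big(|V_j|^2+2|V_{j+1}|^2-3|\bar V_j|^2\big)\le6\gamma .
\]
In particular $|V_j-V_{j+1}|\le1$.

\step{2} we prove that $|V_0|\le10$. Suppose not, and let $i\ge1$ be the first index with $|V_i|\le5$. For $j\le i$ we then have $4\le|V_j|\le5\Lambda$ and $h_j\ge2\sigma_j$. By \eqref{e:gest}, the Hessian of $\cE_j:=\cE(z_j,z_{j+1};\cdot)$ is bounded below by $h_j$. By \eqref{e:hj}, its minimizer over $\R^d$ is
\begin{equation}\label{e:qj}
q_j=\frac{\sigma_jV_j}{2h_j}+O(\delta)=\frac{2V_j}{|V_j|^2}+O(\gamma),
\end{equation}
which lies in $\cA$. Lemma~\ref{l:back} bounds $\cE_j(q_j)$ from below, so that
\[
\cE_j(q)\ge\sigma_j|q-q_j|^2-C\sigma_j^{15/16}\qquad\text{for all }q\in\R^d,\ j\le i .
\]
For $j<i$ we have $3\le|\bar V_j|\le5\Lambda$. Lemma~\ref{l:forward} then provides $q$ such that
\[
\cE_j(q)+\cE_{j+1}(q)=\cE(z_j,z_{j+2};q)\le C\sigma_j^{15/16}.
\]
The last two displays give $|q_j-q_{j+1}|\le C\sigma_j^{-1/32}$. Summing over $j$, we get $|q_0-q_i|\le Cs_0^{-1/32}$. On the other hand, \eqref{e:qj} yields $|q_i|-|q_0|\ge\frac25-\frac15-C\gamma$. This is a contradiction if $\gamma$ is small and $s_0$ is large.

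\step{3} we deduce a Lipschitz bound at scale $s_0$. Let $|y|\le s_0$. We apply \eqref{e:upper} to the points $(t,x+y)$ and $z_1$, and we use \eqref{e:hj} with $j=0$:
\[
\phi(t,x)-\phi(t,x+y)\le\frac{|V_0||y|}2+\frac{|y|^2}{4\sigma_0}+2\gamma\sigma_0\le6s_0 .
\]
Since $x$ is arbitrary, $|\phi(t,x+y)-\phi(t,x)|\le6(|y|+s_0)$ for all $x,y\in\R^d$ and $t\ge s_0$.

\step{4} we conclude. Given $t>0$, set $s:=s_0$ if $t\ge2s_0$, and $s:=t$ otherwise. Then $|\nabla G_s*v(t-s)|\le\frac\Lambda4\,G_s*v(t-s)$. In the first case this follows from Step 3 and Lemma~\ref{l:heat}. In the second it follows from $|\nabla v(0)|\le v(0)$. The Duhamel formula for the heat equation, \eqref{e:heat} and \eqref{e:rough} now give
\[
\frac{|\nabla v(t,x)|}{v(t,x)}\le\frac\Lambda4\,e^{2\delta s_0}+C\delta\int_0^{2s_0}\!\!\int_{\R^d}|\nabla G_r(y)|\,e^{r+\Lambda|y|}\,dy\,dr .
\]
Since $\delta$ is chosen after $s_0$, we can make the right side smaller than $\Lambda/2$.\qed

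\section{Proof of Theorem~\ref{t:main}}\label{s:main}

\subsection{The uniform bound}
Let $\tilde B$ coincide with $B$ on $[-3,3]$ and be constant on each of the two remaining half-lines. We apply Lemma~\ref{l:level} to $\tilde B$ and to $\tilde B(-\,\cdot)$, and we call $k_+$ and $k_-$ the resulting points of $[2,3]$. Set $v_\pm:=k_\pm\mp U$. By Lemma~\ref{l:layer}, at time $4$ we have $v_\pm\ge1/2$ and $|\nabla v_\pm|\le v_\pm$. Suppose that
\begin{equation}\label{e:boot}
\inf v_\pm>0\quad\text{and}\quad|\nabla v_\pm|\le\Lambda v_\pm\qquad\text{on }[4,T]\times\R^d .
\end{equation}
Then $|U|\le3$ there, so that $B$ may be replaced by $\tilde B$. Write $k=k_+$, $v=v_+$ and $W=\rho*v$. By \eqref{e:U},
\[
\partial_tv+\dv\big[B(k)v+F\big]=\Delta v,\qquad F:=(k-v)\big[B(k)-B(k-W)\big]=(k-v)\,Q_k(\log W)\,W .
\]
We check the hypotheses of Proposition~\ref{p:harnack}, with initial time $4$, $D=0$ and $c:=kQ_k$. By \eqref{e:compar} and $v\le6$, we have $|c|\le C\kappa$ and $|F|+|\dv F|\le C\kappa v$. We also have $|\log W-\log v|\le2$ and
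\[
|F-c(\log v)W|\le C\,|Q_k(\log W)-Q_k(\log v)|\,v+C\kappa v^2 .
\]
Thus (H3) holds with
\[
\omega_j:=C\sum_{|i-j|\le2}o_i(k)+C\kappa\,e^j\,\mathbf 1_{\{j\le2\}},\qquad\text{and}\qquad\sum_j\omega_j^3\le C\kappa^3 .
\]
If $\kappa\le\kappa_0(d)$, the proposition applies to $v_+$. It applies to $v_-$ as well, because $-U$ solves \eqref{e:U} with $B(-\,\cdot)$ in place of $B$. Hence \eqref{e:boot} improves to $v_\pm\ge e^{-\delta t}/2$ and $|\nabla v_\pm|\le\Lambda v_\pm/2$.

Since $U$ is continuous with values in $X$, it follows that \eqref{e:boot} holds for every $T$ in the interval of existence. So $|U|\le3$, and the solution is global. This proves the first bound in \eqref{e:bounds}.

\subsection{Energy estimates}
In this subsection we write $u=u_{\ee\nu}$ and $w=\eta_\ee*u$. Then
\begin{equation}\label{e:R}
\partial_tu+\dv\big[f(u)+R\big]=\nu\Delta u,\qquad R:=u\,[b(w)-b(u)] .
\end{equation}
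By \eqref{e:eta}, $\|u-w\|_{L^2}\le2\ee\|\nabla u\|_{L^2}$. The uniform bound then gives $\|R\|_{L^2}\le6\kappa\nu\|\nabla u\|_{L^2}$. We may assume $\kappa_0\le1/12$. Testing \eqref{e:R} with $u$, we get $\frac d{dt}\|u\|_{L^2}^2+\nu\|\nabla u\|_{L^2}^2\le0$. Hence $\|u(t)\|_{L^2}$ is nonincreasing, and
\begin{equation}\label{e:energy}
\int_0^\infty\|R\|_{L^2}^2\,dt\le36\kappa^2\nu\|\bar u\|_{L^2}^2,\qquad\int_0^\infty\|u-w\|_{L^2}^2\,dt\le\frac{4\ee^2}\nu\|\bar u\|_{L^2}^2 .
\end{equation}
Recall that $|u_\nu|\le M$, and note that $f$ is $6LM$-Lipschitz on $[-3M,3M]$. We subtract \eqref{e:visc} from \eqref{e:R}, test with $u-u_\nu$ and use Young's inequality:
\[
\frac d{dt}\|u-u_\nu\|_{L^2}^2\le\frac{36L^2M^2}\nu\|u-u_\nu\|_{L^2}^2+\frac1\nu\|R\|_{L^2}^2 .
\]
Gr\"onwall's lemma and \eqref{e:energy} complete the proof of (i).

Testing Kato's inequality $\partial_t|u|+\dv[|u|\,b(w)]\le\nu\Delta|u|$ with a cutoff function, we also obtain
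\begin{equation}\label{e:tight}
\int_{|x|>2K}|u(t)|\,dx\le\int_{|x|>K}|\bar u|\,dx+Ct\Big(\frac{\|b(w)\|_{L^\infty}}K+\frac\nu{K^2}\Big)\|\bar u\|_{L^1}\qquad\text{for every }K>0.
\end{equation}
The same holds for $u_\nu$. By \eqref{e:tight} and the uniform bound, it suffices to prove (ii) for $p=2$.

\subsection{A convergence criterion}
We use DiPerna's uniqueness theorem \cite{DP,Sz} in the following form. Let $\mu_{t,x}$ be a Young measure supported in a fixed compact interval. Assume that, for all $k\in\R$,
\[
\partial_t\langle\mu,|\xi-k|\rangle+\dv\langle\mu,\operatorname{sgn}(\xi-k)(f(\xi)-f(k))\rangle\le0\qquad\text{in }\mathcal D'((0,\infty)\times\R^d).
\]
Assume also that $\langle\mu_{t,\cdot},|\xi-\bar u|\rangle\to0$ in $L^1_\loc$ as $t\to0$ outside a null set. Then $\mu_{t,x}$ is the Dirac mass at the entropy solution $u(t,x)$ of \eqref{e:cl}. The proof, by doubling of variables and integration over cones, only requires $f$ to be locally Lipschitz.

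\begin{lemma}\label{l:criterion}
Let $\nu_n\to0$, $\kappa_n\le\kappa_0$ and $u_n:=u_{\ee_n\nu_n}$. Assume that
\begin{equation}\label{e:entropy}
\liminf_{n\to\infty}\iint(u_n-k)^+\,\partial_t\varphi+\mathbf 1_{\{u_n>k\}}\big(f(u_n)-f(k)\big)\cdot\nabla\varphi\;dx\,dt\ge0
\end{equation}
for all $|k|\le3M$ and all nonnegative $\varphi\in C_c^\infty((0,\infty)\times\R^d)$. Then $u_n$ converges to the entropy solution $u$ in $L^\infty_\loc([0,\infty);L^2)$.
\end{lemma}

\begin{proof}
Let $\mu$ be the Young measure of a subsequence. By \eqref{e:R} and \eqref{e:energy}, $\partial_t\langle\mu,\xi\rangle+\dv\langle\mu,f\rangle=0$. Together with \eqref{e:entropy}, this gives the entropy inequalities for all $k$. By \eqref{e:nl} and the uniform bounds, the maps $t\mapsto\int u_n(t)\psi$ are equi-Lipschitz for $\psi\in C_c^\infty$, and hence equicontinuous for $\psi\in L^2$. Since $\|u_n(t)\|_{L^2}\le\|\bar u\|_{L^2}$,
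\[
\|u_n(t)-\bar u\|_{L^2}^2\le2\int(\bar u-u_n(t))\,\bar u\,dx\to0\qquad\text{as }t\to0,\text{ uniformly in }n .
\]
DiPerna's theorem and \eqref{e:tight} now give $u_n\to u$ in $L^2((0,T)\times\R^d)$ for every $T$. Along a further subsequence, $u_n(s)\to u(s)$ in $L^2$ for a.e.\ $s$.

Let $t_n\to t$, and recall that $u\in C^0([0,\infty);L^2)$. By equicontinuity, $u_n(t_n)\rightharpoonup u(t)$ in $L^2$. By monotonicity of the norms, $\limsup_n\|u_n(t_n)\|_{L^2}\le\|u(s)\|_{L^2}$ for $s=0$ and for a.e.\ $s<t$, and hence for $s=t$. So $u_n(t_n)\to u(t)$ strongly, which means that the convergence is locally uniform in time. The limit does not depend on the subsequence.
\end{proof}

\subsection{Conclusion of the proof}
Arguing by subsequences, we may assume that either $\inf_n\nu_n>0$ or $\nu_n\to0$. In the first case \eqref{e:conv} follows from \eqref{e:bounds}. In the second, let $\beta\in C^2$ be convex and let $\Psi'=\beta'f'$. By \eqref{e:R},
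\[
\partial_t\beta(u_n)+\dv\Psi(u_n)\le\nu_n\Delta\beta(u_n)-\dv\big[\beta'(u_n)R_n\big]+\beta''(u_n)\frac{|R_n|^2}{4\nu_n}.
\]
Since $\kappa_n\to0$, the right side tends to zero in the sense of distributions, by \eqref{e:energy}. We can approximate $(\xi-k)^+$ and its flux by such pairs $(\beta,\Psi)$, uniformly on $[-3M,3M]$. This proves \eqref{e:entropy}, and Lemma~\ref{l:criterion} gives $u_n\to u$. The same argument with $R_n=0$ gives $u_{\nu_n}\to u$, and \eqref{e:conv} follows.\qed

\section{Proof of Theorem~\ref{t:critical}}\label{s:critical}

If $\kappa_n$ does not vanish, the term $|R_n|^2/\nu_n$ is no longer negligible and \eqref{e:entropy} needs another proof. We write $U-k$ as the difference of two positive functions that annihilate each other, as in a fast reaction limit \cite{Ev}. The first one approximates $(U-k)^+$, and the annihilation term plays the role of the entropy dissipation. Proposition~\ref{p:harnack} keeps both functions positive.

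\subsection{A decomposition into positive functions}
Replacing $\bar u$ by $\bar u/M$ and $b$ by $b(M\,\cdot)$, we may assume $M=1$. Set $\kappa':=\|B\|_{C^{1,\alpha}([-3,3])}$. Both $\kappa$ and $\kappa'$ are fixed multiples of $\ee/\nu$. Assume $\kappa\le\kappa_0$, fix $|k|\le3$, and set $v:=U-k$ and $W:=\rho*v$. Then $|v|,|W|\le6$ and
\begin{equation}\label{e:v}
\partial_tv+\dv\big[B(k)v+kB'(k)W+\cN\big]=\Delta v,
\end{equation}
where
\[
\cN=\cN_B(v,W):=v\big[B(k+W)-B(k)\big]+k\big[B(k+W)-B(k)-B'(k)W\big].
\]
The function $\cN_B$ is $C\kappa'$-Lipschitz, and $|\cN_B(v,W)|\le C\kappa'(|v|+|W|)^{1+\alpha}$.

\begin{lemma}\label{l:split}
There are $\gamma_1,\kappa_1>0$, depending only on $d$ and $\alpha$, with the following property. If $\kappa'\le\kappa_1$, there are $v_1,v_2\in C^0([4,\infty);X)$ such that $0<v_i\le7$, $v_1-v_2=v$, and
\begin{equation}\label{e:split}
\partial_tv_i+\dv\big[B(k)v_i+kB'(k)\,\rho*v_i-(-1)^i\chi_i\,\cN\big]+\gamma_1m^2=\Delta v_i,\qquad i=1,2 .
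\end{equation}
Here $\chi_i:=v_i^2/(v_1^2+v_2^2)$ and $m:=\min\{v_1,v_2\}$.
\end{lemma}

\begin{proof}
{\sc Step 1:} local existence. At time $4$ we set $v_{1,2}:=\frac12(\sqrt{1+v^2}\pm v)$. These functions are bounded away from zero and smaller than $7$. By Lemma~\ref{l:layer} they satisfy $|\nabla\log v_i|\le|\nabla v|\le1$.

Since $\chi_1+\chi_2=1$, the difference of the two equations in \eqref{e:split} is \eqref{e:v}. It is therefore enough to solve the first one, with $v_2:=v_1-v$ and with $v$ and $\cN$ given. This is a semilinear heat equation. Its nonlinearity is locally Lipschitz from $X$ to $L^\infty$ on the open set where $\inf v_1$ and $\inf v_2$ are positive. So there is a solution as long as $\|v_i\|_X$ and $1/\inf v_i$ stay bounded.

\step{2} a priori bounds. Suppose that $\inf v_i>0$, $v_i\le8$ and $|\nabla v_i|\le\Lambda v_i$ on $[4,T]$, for $i=1,2$. By \eqref{e:compar},
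\[
|v|+|W|+|\nabla v|+|\nabla W|\le C(v_1+v_2).
\]
Moreover $|\nabla\chi_i|\le4\Lambda\chi_i$, and $\chi_i(v_1+v_2)^r\le2v_i^r$ for $0\le r\le2$. Consequently
\[
|\chi_i\,\cN|\le C\kappa'v_i^{1+\alpha},\qquad|\dv(\chi_i\,\cN)|\le C\kappa'v_i,\qquad\gamma_1m^2\le\gamma_1v_i^2 .
\]
If $\gamma_1$ and $\kappa_1$ are small, Proposition~\ref{p:harnack} applies to each $v_i$. We take $D=\gamma_1m^2$, the constant function $c=kB'(k)$, and $\omega_j=C(\kappa'+\gamma_1)e^{\alpha j}\mathbf 1_{\{j\le2\}}$. We obtain $|\nabla v_i|\le\Lambda v_i/2$ and $v_i(t)\ge e^{-\delta t}\inf v_i(4)$.

Finally, where $v_i\ge7$ we have $m\ge1$, because $|v|\le6$. There $\partial_tv_i-\Delta v_i\le C\kappa'-\gamma_1\le0$, if $\kappa_1$ is small in terms of $\gamma_1$. Thus $(v_i-7)^+$ is a bounded subsolution of the heat equation, and $v_i\le7$. All the assumed bounds have improved, so they persist for all times.
\end{proof}

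\subsection{Conclusion of the proof}
Choose $r_0$ so that $\ee\le r_0\nu$ implies $\kappa\le\kappa_0$ and $\kappa'\le\kappa_1$. Subsequences with $\inf_n\nu_n>0$ are covered by Theorem~\ref{t:main}. We may therefore assume $\nu_n\to0$, and we only have to verify \eqref{e:entropy}.

We return to the original variables, keep the names $v_1$, $\chi_1$, $m$, and omit their index $n$. Set $w_n:=\eta_{\ee_n}*u_n$ and $t_n:=\ell_n^2/\nu_n$, so that $t_n\to0$. For $t>4t_n$, equation \eqref{e:split} becomes
\begin{equation}\label{e:macro}
\partial_tv_1+\dv\Phi_n-\nu_n\Delta v_1=-\frac{\gamma_1}{t_n}\,m^2\le0,
\end{equation}
where
\[
\Phi_n:=b(k)v_1+kb'(k)\,\eta_{\ee_n}*v_1+\chi_1\,\cN_b(u_n-k,w_n-k).
\]
The functions $v_1$ and $\Phi_n$ are uniformly bounded. Testing \eqref{e:macro} with a cutoff function therefore shows that $m\to0$ in $L^2_\loc((0,\infty)\times\R^d)$. By the definitions,
\begin{gather*}
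v_1=(u_n-k)^++m,\qquad\big|\chi_1-\mathbf 1_{\{u_n>k\}}\big|\,|u_n-k|\le m,\\
\cN_b(u_n-k,u_n-k)=f(u_n)-f(k)-\big[b(k)+kb'(k)\big](u_n-k).
\end{gather*}
Recall that $\cN_b$ is Lipschitz and vanishes at the origin. Also, $u_n-w_n\to0$ in $L^2$ by \eqref{e:energy}, and $\eta_{\ee_n}*v_1-v_1\to0$ in the sense of distributions. It follows that
\[
v_1-(u_n-k)^+\to0,\qquad\Phi_n-\mathbf 1_{\{u_n>k\}}\big(f(u_n)-f(k)\big)\to0
\]
in the sense of distributions. Hence \eqref{e:macro} implies \eqref{e:entropy}, and we conclude as in \S\ref{s:main}.\qed

\section{A counterexample}\label{s:ce}

Let $d=1$, and let $\eta$ be the standard mollifier, a multiple of $e^{-1/(1-x^2)}\mathbf 1_{\{|x|<1\}}$. Fix a smooth odd function $b_0$ with $b_0(1)=-1$ which, on $[0,\infty)$, is nonpositive and supported in $[1/2,2]$.

\begin{counterexample}\label{c:sharp}
For every $r>0$ there is $A>0$ such that the following holds for
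\[
b:=Ab_0,\qquad\bar u:=\mathbf 1_{(0,1)}-\mathbf 1_{(-1,0)} .
\]
Let $\ee_n\to0$ and $0<\nu_n\le\ee_n/r$. Then, for every sufficiently small $t>0$, no subsequence of $u_{\ee_n\nu_n}(t)$ converges to the entropy solution $u(t)$ weakly in any $L^p$, $1\le p<\infty$. In particular, \eqref{e:conv} fails.
\end{counterexample}

As in \cite[\S 5.1]{CCS}, we use an odd datum and an even kernel, and we follow the mass on a half-line. The new difficulty is that diffusion carries mass through the origin, at a rate that grows if mass piles up nearby. Since $b$ vanishes at high densities, the pile-up is limited. Since $b$ vanishes at low densities, the origin is surrounded by a layer of width comparable to $\ee$ with no transport. The flux through that layer is $O(\nu/\ee)$.

\begin{proof}
In this proof, constants depend only on $\eta$. We set $U(t,x):=u_{\ee\nu}(\ee^2t/\nu,\ee x)$, which solves $\partial_tU+\partial_x[UB(W)]=\partial_{xx}U$ with $W:=\eta*U$ and $B:=\ee b/\nu$. By uniqueness $U$ is odd in $x$. On $\{x>0\}$ it solves a linear parabolic equation with zero boundary value, so $U\ge0$ there.

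\step{1} we compare two averages. Let $\psi(x):=\eta(4x)$ and $Z:=\psi*U$. For $h\in\{\eta,\psi\}$ and $x>0$,
\[
h*U(x)=\int_0^\infty K_h(x,y)U(y)\,dy,\qquad K_h(x,y):=h(x-y)-h(x+y)=-\int_{|x-y|}^{x+y}h'\ge0 .
\]
We have $|h'(s)|\le Cs$ for $s\ge0$, and $-\eta'(s)\ge s/C$ for $s\in[0,3/4]$. Writing $\hat x:=\min\{x,1\}$, we deduce
\begin{equation}\label{e:K}
K_\psi(x,y)\le C\hat x\hat y\,\mathbf 1_{\{|x-y|\le1/4\}},\qquad C^{-1}\hat x\hat y\,\mathbf 1_{\{|x-y|\le1/2\}}\le K_\eta(x,y)\le Cxy\,\mathbf 1_{\{|x-y|\le1\}} .
\end{equation}
Hence there is $C_2$ such that $Z(t,x)\le C_2W(t,y)$ whenever $0<x\le y\le x+1/4$.

\step{2} we prove that $Z\le C$ on $\{x>0\}$. Convolving the equation with $\psi$ gives
\[
(\partial_tZ-\partial_{xx}Z)(t,x)=\int_0^\infty\big[-\psi'(x-y)-\psi'(x+y)\big]\,\big[UB(W)\big](t,y)\,dy .
\]
The second factor is nonpositive. The first is nonnegative for $y\le x$, and vanishes for $y\ge x+1/4$. If $Z(t,x)\ge2C_2$, then by Step 1 we have $W\ge2$, and so $B(W)=0$, on $[x,x+1/4]$. Thus $\partial_tZ\le\partial_{xx}Z$ wherever $Z\ge2C_2$. Since $Z(t,0)=0$ and $Z(0,\cdot)\le1$, the maximum principle gives $Z\le\max\{2C_2,1\}$.

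\step{3} we bound the loss of mass. For $0<y\le2$ we have $\int_0^3K_\psi(x,y)\,dx=\int_{-y}^y\psi\ge y/C$. Step 2 then yields
\begin{equation}\label{e:dipole}
\int_0^2y\,U(t,y)\,dy\le C\qquad\text{for every }t .
\end{equation}
By \eqref{e:K}, $0\le W(t,x)\le Cx$ on $[0,1]$. Hence $B(W)=0$ on $[0,2a]$, for some $a\in(0,1/2]$ depending only on $\eta$. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,a]$ and $\chi=1$ on $[2a,\infty)$. The velocity vanishes on the support of $\chi'$. In the original variables, \eqref{e:dipole} therefore gives
\[
\Big|\frac d{dt}\int\chi\Big(\frac x\ee\Big)u_{\ee\nu}(t,x)\,dx\Big|=\frac\nu\ee\,\Big|\int_a^{2a}\chi''(y)\,u_{\ee\nu}(t,\ee y)\,dy\Big|\le C_3\frac\nu\ee .
\]
The constant $C_3$ does not depend on $A$. If $\nu\le\ee/r$, we obtain
\begin{equation}\label{e:mass}
\int_0^\infty u_{\ee\nu}(t,x)\,dx\ge1-\ee-\frac{C_3}r\,t .
\end{equation}

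\step{4} we conclude. For small times, the entropy solution agrees near the origin with the solution of the Riemann problem with left state $-1$ and right state $1$. Its flux at $x=0$ is the Godunov flux $\min_{[-1,1]}f\le f(1)=-A$. Hence $\int_0^\infty u(t,x)\,dx\le1-At$ for small $t$. We choose $A:=C_3/r+2$. By \eqref{e:mass},
\[
\liminf_{n\to\infty}\int_0^\infty\big(u_{\ee_n\nu_n}-u\big)(t,x)\,dx\ge2t .
\]
Since $b$ is bounded, \eqref{e:tight} controls the tails uniformly in $n$. So the same $\liminf$ over a suitable bounded interval is at least $t$, which excludes weak convergence.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ACT} P.~Amorim, R.~M.~Colombo, A.~Teixeira, \emph{On the numerical integration of scalar nonlocal conservation laws}, ESAIM Math. Model. Numer. Anal. 49 (2015), 19--37.
\bibitem{AS} S.~N.~Armstrong, C.~K.~Smart, \emph{Quantitative stochastic homogenization of convex integral functionals}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016), 423--481.
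\bibitem{AL} M.~Avellaneda, F.-H.~Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. 40 (1987), 803--847.
\bibitem{BS} A.~Bressan, W.~Shen, \emph{On traffic flow with nonlocal flux: a relaxation representation}, Arch. Ration. Mech. Anal. 237 (2020), 1213--1236.
\bibitem{CP} P.~Calderoni, M.~Pulvirenti, \emph{Propagation of chaos for Burgers' equation}, Ann. Inst. H. Poincar\'e Sect. A 39 (1983), 85--97.
\bibitem{CCDKP} G.~M.~Coclite, J.-M.~Coron, N.~De Nitti, A.~Keimer, L.~Pflug, \emph{A general result on the approximation of local conservation laws by nonlocal conservation laws: the singular limit problem for exponential kernels}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 40 (2023), 1205--1223.
\bibitem{CDH} G.~M.~Coclite, N.~De Nitti, K.~Huang, \emph{Singular limit for a class of nonlocal conservation laws via compensated compactness}, arXiv:2511.15631.
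\bibitem{CDKP} G.~M.~Coclite, N.~De Nitti, A.~Keimer, L.~Pflug, \emph{Singular limits with vanishing viscosity for nonlocal conservation laws}, Nonlinear Anal. 211 (2021), 112370.
\bibitem{CCGS} M.~Colombo, G.~Crippa, M.~Graff, L.~V.~Spinolo, \emph{On the role of numerical viscosity in the study of the local limit of nonlocal conservation laws}, ESAIM Math. Model. Numer. Anal. 55 (2021), 2705--2723.
\bibitem{CCMS} M.~Colombo, G.~Crippa, E.~Marconi, L.~V.~Spinolo, \emph{Nonlocal traffic models with general kernels: singular limit, entropy admissibility, and convergence rate}, Arch. Ration. Mech. Anal. 247 (2023), Paper No.~18.
\bibitem{CCS} M.~Colombo, G.~Crippa, L.~V.~Spinolo, \emph{On the singular local limit for conservation laws with nonlocal fluxes}, Arch. Ration. Mech. Anal. 233 (2019), 1131--1167; arXiv:1710.04547.
\bibitem{Da} C.~M.~Dafermos, \emph{Hyperbolic Conservation Laws in Continuum Physics}, 4th ed., Springer, 2016.
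\bibitem{DP} R.~J.~DiPerna, \emph{Measure-valued solutions to conservation laws}, Arch. Ration. Mech. Anal. 88 (1985), 223--270.
\bibitem{Do} J.~R.~Dorronsoro, \emph{A characterization of potential spaces}, Proc. Amer. Math. Soc. 95 (1985), 21--31.
\bibitem{Ev} L.~C.~Evans, \emph{A convergence theorem for a chemical diffusion-reaction system}, Houston J. Math. 6 (1980), 259--267.
\bibitem{GG} S.~Geiss, B.~Gess, \emph{Non-local to local limit for stochastic conservation laws}, arXiv:2610.36099.
\bibitem{Ha} R.~S.~Hamilton, \emph{A matrix Harnack estimate for the heat equation}, Comm. Anal. Geom. 1 (1993), 113--126.
\bibitem{JMS} D.~Jacobs, W.~McKinney, M.~Shearer, \emph{Travelling wave solutions of the modified Korteweg--de Vries--Burgers equation}, J. Differential Equations 116 (1995), 448--467.
\bibitem{KP} A.~Keimer, L.~Pflug, \emph{Nonlocal approximation principle for entropy solutions of scalar conservation laws}, arXiv:2605.00635.
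\bibitem{KKS} K.~Khanin, D.~Khmelev, A.~Sobolevskii, \emph{A blow-up phenomenon in the Hamilton--Jacobi equation in an unbounded domain}, arXiv:math/0312395.
\bibitem{KL} C.~Kondo, P.~G.~LeFloch, \emph{Zero diffusion-dispersion limits for scalar conservation laws}, SIAM J. Math. Anal. 33 (2002), 1320--1329.
\bibitem{Kr} S.~N.~Kru\v zkov, \emph{First order quasilinear equations in several independent variables}, Mat. Sb. 81 (1970), 228--255.
\bibitem{Sch} M.~E.~Schonbek, \emph{Convergence of solutions to nonlinear dispersive equations}, Comm. Partial Differential Equations 7 (1982), 959--1000.
\bibitem{Sz} A.~Szepessy, \emph{An existence result for scalar conservation laws using measure valued solutions}, Comm. Partial Differential Equations 14 (1989), 1329--1350.
\end{thebibliography}

\end{document}
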